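\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{definition}[propo]{Definition}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{thm}[propo]{Theorem}

\def\E{{\mathbb E}}
\def\pE{\widetilde{\mathbb E}}
\def\sT{{\sf T}}
\def\Id{{\rm Id}}
\def\SoS{{\rm SoS}}
\def\cut{{\rm cut}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\cV{{\cal V}}
\def\one{{\bf 1}}
\def\sd{\mathbin{\triangle}}
\def\<{\langle}
\def\>{\rangle}

\title{Sum of Squares on Random Forms of Odd Degree:\\
Sharp Constants via a Free State Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins, Shi and Steurer located the value of the degree-four sum-of-squares (SoS) relaxation
of a random cubic form up to logarithmic factors. The same relaxation underlies the standard
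refutation algorithms for random 3-XOR and 3-SAT. Later work removed the logarithms from the upper
bounds, but left the leading constant undetermined.

We determine this constant, for random forms of every odd degree $k\ge3$ and the relaxation of degree
$k+1$. It is the value $\beta_k$ of a convex problem in two free semicircular variables, and it is the
same on the cube and on the sphere, for Gaussian and for sparse coefficients. For $k\ge5$ the problem
reduces to one scalar equation. The cubic case is exceptional, and $0.400<\beta_3<0.415$. It follows that
degree-four SoS has value $\frac78+(\frac18\beta_3+o(1))n^{3/4}/\sqrt m$ on random 3-SAT with
$m\ge n^{3/2}e^{2(\log\log n)^3}$ clauses, and that it has an all-or-nothing transition for tensor PCA at
signal strength $\beta_3n^{3/4}$. Both the pseudo-expectation and the certificate come from an iteration
whose noise level obeys a scalar recursion.
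\end{abstract}

\section{Certifying bounds on a random form of odd degree}

Fix an odd integer $k=2r-1\ge3$ and consider the random form
\begin{equation}\label{eq:form}
f(x)=\sum_{a\subseteq[n],\ |a|=k}\xi_a\,x^a,\qquad x^a\equiv\prod_{i\in a}x_i .
\end{equation}
The coefficients are i.i.d.\ and symmetric. Their law may depend on $n$, subject to
\begin{equation}\label{eq:assume}
\E\xi_a^2=1,\qquad |\xi_a|\le\eta\,n^{k/4},\qquad \eta\equiv\exp\{-(\log\log n)^3\}.
\end{equation}
This includes random signs, and random $k$-XOR instances with slightly more than $n^{k/2}$ equations.
Our results also hold for Gaussian coefficients.\footnote{Condition on the event $\max_a|\xi_a|\le\log n$,
whose probability tends to one, and rescale by $1+o(1)$.}

A \emph{pseudo-expectation} of degree $2r$ is a linear functional $\pE$ on real polynomials of degree at most
$2r$, with $\pE1=1$ and $\pE g^2\ge0$ whenever $\deg g\le r$. It lives on the cube if it annihilates the
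multiples of every $x_i^2-1$, and on the sphere if it annihilates the multiples of $\|x\|^2-n$. Maximizing
$\pE f$ over these two classes gives
\[
\max_{x\in\{\pm1\}^n}f(x)\;\le\;\SoS_{\rm cube}(f)\;\le\;\SoS_{\rm sph}(f).
\]
These are the lowest levels of the SoS hierarchy at which $f$ can be written down. We study their values
as $n\to\infty$.

\subsection{A sharp constant}

The classical upper bound applies the Cauchy--Schwarz inequality to pass from $f$ to a form of even degree,
and then computes the top eigenvalue of a matrix that represents this form
\cite{CGL,AOW,BarakMoitra,HSS}. For $k=3$ the result is of order $n^{9/4}$, up to logarithms.
Many matrices represent the same form, and the relaxation optimizes over all of them. We show that
\begin{equation}\label{eq:intro}
\SoS_{\rm cube}(f),\ \SoS_{\rm sph}(f)\;=\;(\beta_k+o_P(1))\,\frac{n^{3k/4}}{\sqrt{k!}},
\qquad \beta_k\equiv\sqrt{\frac{t_k}{\nu\,k!}} ,
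\end{equation}
where
\[
\gamma\equiv\binom kr-1,\qquad \nu\equiv\sqrt{\frac{\gamma}{r!\,(r-1)!}},
\]
and $t_k$ is the value of the convex problem (\ref{eq:primal}), which does not involve $n$. The formal
statement is Theorem \ref{thm:main}. For $k\ge5$ we give $t_k$ in closed form, up to the root of one scalar
equation. For $k=3$ one diagram, the four-cycle, changes the problem, and we prove $0.96<t_3<1.03$.

Formula (\ref{eq:intro}) has several consequences.
\begin{enumerate}
\item It gives the exact strength of the relaxation on random constraint satisfaction problems of odd arity.
For 3-XOR with $m$ equations the certified bound on the satisfiable fraction is
$\frac12+(\frac12\beta_3+o(1))n^{3/4}/\sqrt m$.
\item The relaxation has an all-or-nothing transition for tensor PCA at signal strength $\beta_kn^{k/4}$.
\item For $k=3$ the classical eigenvalue certificate corresponds to the value $2$ in place of $t_3$.
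So degree-four SoS certifies the same bound with about half as many clauses.
\end{enumerate}

Earlier work determined orders of magnitude. Tensor PCA was introduced by Montanari and Richard \cite{MR}.
Hopkins, Shi and Steurer \cite{HSS} proved upper and lower bounds for degree-four SoS that match up to
logarithms. Bhattiprolu, Guruswami and Lee \cite{BGL} and Potechin and Rajendran \cite{PR} treated higher orders
and degrees, and Kothari and Xu \cite{KX} obtained upper bounds without logarithmic loss. For $k$-XOR,
d'Orsi and Trevisan \cite{dOT} and Schmidhuber and Hastings \cite{SH} removed the logarithms from the refutation
bounds. Kothari, Mori, O'Donnell and Witmer \cite{KMOW} proved general lower bounds, and Zhu, Ren and Liu \cite{ZRL}
found the degree needed for a fixed accuracy up to a constant factor. These results reach much higher
degrees than ours, but none identifies the leading constant of the relaxation.

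The closest work is that of Potechin and Xu \cite{PX}, who proved that the Lov\'asz number of $G(n,1/2)$ is
$(1+o(1))\sqrt n$. Their method was then applied to ellipsoid fitting \cite{CPTX}. Both problems
are SoS programs of degree two, and \cite{PX} presents that case as a prerequisite for sharp transitions
at higher degree. Equation (\ref{eq:intro}) gives such transitions at degrees $4,6,8,\dots$

\subsection{Proof strategy}

There are three steps.
\begin{itemize}
\item We define an iteration on linear combinations of diagrams. It applies a noncommutative polynomial $p$ to
a data matrix and to an auxiliary matrix. It then resets the auxiliary matrix so as to repair the linear
constraints of the relaxation. One version builds moment matrices, and another builds certificates.
\item We show that the variance of the auxiliary matrix follows an exact scalar recursion. It stays bounded
when the coefficients of $p$ lie in a certain second-order cone. If $p$ is also a sum of squares, the resulting
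matrix is asymptotically positive semidefinite.
\item We show that the cones of the two versions are dual to each other. Optimizing over $p$ then gives lower and
upper bounds that coincide.
\end{itemize}

\subsection{Underlying tools}

Studying a random convex program through an auxiliary iteration, tracked by a scalar \emph{state evolution},
is the method of Bayati and Montanari \cite{BM} for the Lasso and of Donoho and Montanari \cite{DM} for
M-estimation. Their state evolution theorems do not apply here, since our matrices have order $n^{k+1}$
entries and depend on only order $n^k$ random variables.

We work instead with graph matrices \cite{AMP}. Potechin and Xu \cite{PX} introduced the idea of applying a
nonnegative function to an iteratively corrected sum of graph matrices that behave like free semicircular
variables. Our diagrams and our proofs differ from theirs. In particular we need no norm bound with a sharp
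constant, and this lets us treat sparse inputs. The rough bound that we use is a variant of those in
\cite{AMP,JPRTX}, and we prove it. Sorting diagrams by the channel in which they are reducible is familiar from the
parquet equations of many-body theory \cite{DDM}. Beyond this we use standard facts on semicircular systems
\cite{NS} and matrix concentration \cite{Tropp}.

\section{An iteration for moment matrices and certificates}

\subsection{A family of diagrams}

For a finite family $C$ of $k$-sets, let $V(C)$ be the union of its members and $\partial C$ their symmetric
difference. Elements of $V(C)$ are called variables, and $|C|$ is the size of $C$.

\begin{definition}
A \emph{web} is a family $H$ of $k$-sets such that no variable lies in more than two members,
$|\partial H|=2r$, and $|\partial C|\ge2r$ for every $C\subseteq H$ with $|C|\ge2$. An \emph{orientation} is an
ordered partition $(I,J)$ of $\partial H$ into two $r$-sets. The unordered partition $\{I,J\}$ is a \emph{channel}.
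\end{definition}

One may picture the members as nodes of degree $k$ and the variables as edges, of which $2r$ are dangling.
A web has even size, $k|H|/2+r$ variables and $\gamma+1$ channels. Also
\begin{equation}\label{eq:boundary}
|\partial C|\ge k>r\qquad\text{for all nonempty }C\subseteq H .
\end{equation}
For an oriented web $(H,I,J)$ and $C\subseteq H$ put
\[
\cut(C)\equiv|I\sd\partial C|=|J\sd\partial(H\setminus C)| .
\]
Call $C$ \emph{tight} if $\cut(C)=r$. The sets $\emptyset$ and $H$ are tight. The oriented web is \emph{balanced}
if $\cut(C)\ge r$ for all $C$. A balanced web is \emph{prime} if it has no other tight sets, and \emph{composite}
otherwise. These properties depend only on the channel. If $(H_1,I,I')$ and $(H_2,I',J)$ satisfy
$V(H_1)\cap V(H_2)=I'$, their \emph{concatenation} is $(H_1\cup H_2,I,J)$.

A web of size two is a \emph{dumbbell}. It consists of two sets $a,a'$ that share $r-1$ variables. For $k=3$, a
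\emph{box} is a four-cycle with one dangling edge at each node.

\begin{lemma}\label{lem:webs}
\begin{enumerate}
\item[(a)] A dumbbell is unbalanced in the channel $\{a\setminus a',a'\setminus a\}$ and prime in the other $\gamma$
channels. Larger webs are balanced in every channel.
\item[(b)] A concatenation of balanced webs is a balanced web. Every balanced web is a concatenation of primes in
exactly one way. Its tight sets are the unions of its first $j$ factors, $j\ge0$.
\item[(c)] A web other than a box is composite in at most one channel. A box is composite in exactly two of its
three channels. For $k=3$, the concatenations of two prime dumbbells are exactly the composite oriented boxes.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:webs}.

\subsection{Kernels and their matrices}

A \emph{kernel} is a real function $F$ on oriented webs that is invariant under relabeling of variables. It is
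\emph{symmetric} if $F(H,I,J)=F(H,J,I)$. We write $F_d$ for its restriction to webs of size $d$. Put
$X_a=n^{-k/4}\xi_a$ and $X^H=\prod_{a\in H}X_a$. The matrix of $F$ is indexed by the $r$-subsets of $[n]$:
\[
M_F[I,J]\equiv\sum_HF(H,I,J)\,X^H .
\]
The sum runs over the webs in $[n]$ that admit the orientation $(I,J)$. It is empty if $I\cap J\neq\emptyset$.

Summing over isomorphism classes of unoriented webs, define
\begin{equation}\label{eq:inner}
\<F,F'\>\equiv\sum_{[H]}\frac{r!}{|{\rm Aut}\,H|}\sum_{(I,J)}F(H,I,J)F'(H,I,J),\qquad
\|F\|_z^2\equiv\sum_dz^d\<F_d,F_d\> ,
\end{equation}
and $\|F\|\equiv\|F\|_1$. Here ${\rm Aut}\,H$ is the group of permutations of $V(H)$ that preserve $H$. Counting
the copies of each web shows that, for any fixed $r$-set $I\subseteq[n]$,
\begin{equation}\label{eq:count}
\sum_{H,J}F_d(H,I,J)F'_d(H,I,J)=(n-r)_{kd/2}\,\<F_d,F'_d\>,
\end{equation}
where $(n)_j=n(n-1)\cdots(n-j+1)$.

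Let $F$ be supported on primes and $G$ on balanced webs. The kernel $F\circ G$ is supported on composite webs.
Its value is $F$ of the first factor times $G$ of the rest. In (\ref{eq:count}) we may choose the first factor
and then the rest, which gives
\begin{equation}\label{eq:mult}
\|F\circ G\|_z=\|F\|_z\,\|G\|_z .
\end{equation}
We adjoin a unit $\one$, carried by the empty web, with $M_\one=\Id$, $\|\one\|_z=1$ and $F\circ\one=F$.

Two kernels carry the data. Let $K$ be the indicator of unbalanced dumbbells, and let $\nu Q$ be the indicator of
prime dumbbells. A dumbbell has $2(r!)^2(r-1)!$ automorphisms and $2\gamma$ prime orientations, so $\|Q\|=1$.
For example, when $k=3$ we have $\nu=1$ and
\[
M_K[12,34]=\sum_{e>4}X_{12e}X_{34e},\qquad M_Q[12,34]=\sum_{e>4}(X_{13e}X_{24e}+X_{14e}X_{23e}).
\]

\subsection{Relation to the relaxation}

Call a kernel \emph{consistent} if it does not depend on the orientation. Call it \emph{null} if it is symmetric
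and sums to zero over the orientations of each web. Consistent kernels give pseudo-moments, and null kernels give
matrices that represent the zero form. We write $M\succeq-o_P(1)$ if the negative part of $\lambda_{\min}(M)$ tends
to zero in probability.

\begin{lemma}\label{lem:relation}
Let $t>0$ and let $Y=Y_n$ be kernels.
\begin{enumerate}
\item[(a)] If $Y$ is consistent and $\Id+tM_Q+M_Y\succeq-o_P(1)$, then
$\SoS_{\rm cube}(f)\ge(\sqrt{t/\nu}-o_P(1))\,n^{3k/4}/k!$.
\item[(b)] If $Y$ is null and $t\,\Id-M_Q+M_Y\succeq-o_P(1)$, then, uniformly over all pseudo-expectations of
degree $k+1$,
\[
|\pE f|\le\big(\sqrt{t/\nu}+o_P(1)\big)\frac{n^{k/4}}{k!}\Big(\pE\|x\|^{k-1}\;\pE\|x\|^{k+1}\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $|U|=r-1$ and $|I|=r$, let $T[U,I]=X_{U\cup I}$ if $U\cap I=\emptyset$, and $T[U,I]=0$ otherwise.
Lemma \ref{lem:TT} shows that $\|T^\sT T-M_K\|=o_P(1)$.

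(a) Fix $\delta\in(0,1)$ and put $\alpha=\sqrt{(1-\delta)t/\nu}$. The kernel
$F=\alpha^2(K+\nu Q)+(1-\delta)Y$ is consistent. So for disjoint $I,J$ the entry $M_F[I,J]$ depends only on
$I\cup J$. Set $\pE1=1$, $\pE x^a=\alpha X_a$ for $|a|=k$, and $\pE x^{I\cup J}=M_F[I,J]$ for disjoint $r$-sets
$I,J$. Set the other multilinear moments to zero, and extend by $x_i^2=1$. The moment matrix
$(\pE x^{U\sd U'})_{|U|,|U'|\le r}$ is the direct sum of an identity matrix and
\[
\begin{pmatrix}\Id&\alpha T\\ \alpha T^\sT&\Id+M_F\end{pmatrix}.
\]
The Schur complement is
\[
\delta\,\Id+(1-\delta)(\Id+tM_Q+M_Y)+\alpha^2(M_K-T^\sT T),
\]
which is positive definite with probability tending to one. Finally $\pE f=\alpha n^{-k/4}\sum_a\xi_a^2$, and
$\sum_a\xi_a^2=(1+o_P(1))n^k/k!$ by (\ref{eq:assume}) and Chebyshev's inequality. Now let $\delta\to0$.

(b) Let $x^{[j]}=(x^U)_{|U|=j}$. The form $\<x^{[r]},M_Fx^{[r]}\>$ depends only on the sums of $F$ over
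orientations. It therefore vanishes for $F=Y$, and it is the same for $F=K$ and $F=\nu Q/\gamma$. Hence
\[
\pE\|Tx^{[r]}\|^2\le(\nu t/\gamma+o_P(1))\,\pE\|x^{[r]}\|^2 .
\]
We have $\binom kr n^{-k/4}f=\<x^{[r-1]},Tx^{[r]}\>$, and $\|x\|^{2j}/j!-\|x^{[j]}\|^2$ is a sum of squares.
Apply the Cauchy--Schwarz inequality for $\pE$, and use $\gamma=\nu^2r!(r-1)!$.
\end{proof}

\subsection{The iteration}

Let $G$ be a symmetric kernel supported on composite webs. Suppose that $H$ has $h\ge1$ composite channels.
Then $G$ takes a single value $g$ on all of them. This is clear if $h=1$, and the composite orientations of a box
are all isomorphic. On the remaining $\gamma+1-h$ channels, which are prime, put
\[
R_+G=g,\qquad R_-G=-\frac{h}{\gamma+1-h}\,g .
\]
Let $R_\pm G$ vanish everywhere else. Then
\begin{equation}\label{eq:repair}
G+R_+G\ \text{ is consistent},\qquad G+R_-G\ \text{ is null}.
\end{equation}

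Let $w$ denote a word in the letters $q,s$. It has length $|w|$, letter counts $|w|_q,|w|_s$, and reversal
$\bar w$. Define polynomials in noncommuting self-adjoint variables $q,s$ by $W^v_\emptyset=1$ and
\begin{equation}\label{eq:wick}
W^v_{xw}=\begin{cases}xW^v_w-v_xW^v_{w'}&\text{if }w=xw',\\ xW^v_w&\text{otherwise,}\end{cases}
\qquad x\in\{q,s\},\quad v_q=1,\quad v_s=v .
\end{equation}
These are the Wick polynomials of two free semicircular variables with variances $1$ and $v$. We write
$W_w=W^1_w$.

Fix a sign $\pm$ and a self-adjoint polynomial $p=\sum_wp_wW_w$ with real coefficients and $p_s\ne0$.
A \emph{correction} is a symmetric kernel $S$ supported on primes of size at least four. Let $w[S]$ be the
$\circ$-product obtained from $w$ by substituting $Q$ for $q$ and $S$ for $s$. Put
\[
G[S]\equiv\sum_{|w|\ge2}p_w\,w[S],\qquad \Phi(S)\equiv p_s^{-1}R_\pm G[S].
\]
The kernel $G[S]$ is symmetric because $p_w=p_{\bar w}$, and $\Phi(S)$ is again a correction. The iteration is
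\begin{equation}\label{eq:iter}
S^0=0,\qquad S^{j+1}=\Phi(S^j).
\end{equation}
The part of $\Phi(S)$ of size $d$ involves only the parts of $S$ of size at most $d-2$. So each $S^j_d$ is
eventually constant in $j$, and the limit $S^*$ is a fixed point. At this fixed point
\[
\sum_wp_w\,w[S^*]=p_\emptyset\one+p_qQ+\big(G[S^*]+R_\pm G[S^*]\big).
\]
By (\ref{eq:repair}), the last term is a kernel $Y$ of the kind required in Lemma \ref{lem:relation}. It remains
to decide when the corresponding matrix is positive.

\section{State evolution for the iteration}

\subsection{Evolution of the variance}

Give each word of length at least two the weight
\[
\gamma_w\equiv\begin{cases}1/2&\text{if $k=3$ and $w=qq$},\\ \gamma&\text{otherwise,}\end{cases}
\qquad\text{and put}\qquad N_\pm(p)^2\equiv\sum_{|w|\ge2}\gamma_w^{\pm1}|p_w|^2 .
\]

\begin{lemma}\label{lem:SE}
For every correction $S$ and $z\ge1$ we have $\|\Phi(S)\|_z^2=\cV(\|S\|_z^2;z)$, where
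\[
\cV(v;z)\equiv p_s^{-2}\sum_{|w|\ge2}\gamma_w^{\pm1}p_w^2\,z^{2|w|_q}\,v^{|w|_s}.
\]
If $|p_s|>N_\pm(p)$, there is $z>1$ such that $\|S\|_z\le1$ implies $\|\Phi(S)\|_z\le1$. For this $z$ we have
$\|S^*\|_z\le1$.
\end{lemma}

\begin{proof}
The kernels $Q$ and $S$ have disjoint supports. By unique factorization, so do the kernels $w[S]$ for different
words. By (\ref{eq:mult}), $\|w[S]\|_z^2=z^{2|w|_q}\|S\|_z^{2|w|_s}$. On a web with $h$ composite channels,
$R_\pm$ multiplies the contribution to the squared norm (\ref{eq:inner}) by $((\gamma+1-h)/h)^{\pm1}$. By
Lemma \ref{lem:webs}(c), this factor equals $\gamma_w^{\pm1}$ on the support of $w[S]$. This proves the formula.
If $|p_s|>N_\pm(p)$ then $\cV(1;1)<1$, so $\cV(1;z)\le1$ for some $z>1$. Since $\cV$ is nondecreasing in $v$, the
unit ball is preserved. The bound passes to $S^*$ by Fatou's lemma.
\end{proof}

\subsection{The value predicted by state evolution}

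Now let $q,s$ be free standard semicircular variables, generating a von Neumann algebra with trace $\tau$.
The $W_w$ form an orthonormal basis of $L^2(\tau)$ \cite{NS,BKS}. So each $\rho\in L^2(\tau)$ has coefficients
$\rho_w$, and $N_\pm(\rho)$ is defined. Let $\cL_+$ be the cone of positive elements in the real Hilbert space
$\cL$ of self-adjoint elements of $L^2(\tau)$. This cone is self-dual. By the Kaplansky density theorem it is the
closure of the set of elements $P^*P$ with $P$ a polynomial; see \cite{Takesaki} for both facts.

\begin{definition}
The constant in (\ref{eq:intro}) is
\begin{equation}\label{eq:primal}
t_k\equiv\sup\big\{\rho_q:\ \rho\in\cL_+,\ \rho_\emptyset=1,\ \rho_s\ge N_+(\rho)\big\}.
\end{equation}
\end{definition}

A \emph{real sum of squares} is a finite sum $\sum_iP_i^*P_i$ of polynomials $P_i$ with real coefficients.

\begin{lemma}\label{lem:dual}
We have $1/2\le t_k\le2$ and
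\begin{equation}\label{eq:dual}
t_k=\min\big\{\sigma_\emptyset:\ \sigma\in\cL_+,\ \sigma_q=-1,\ -\sigma_s\ge N_-(\sigma)\big\}.
\end{equation}
In both problems the value $t_k$ is approached by feasible real sums of squares for which the last constraint is
strict.
\end{lemma}

\begin{proof}
The element $1+q/2$ is feasible in (\ref{eq:primal}), and $2-q$ is feasible in (\ref{eq:dual}). For feasible
$\rho$ and $\sigma$, Cauchy--Schwarz gives
\[
0\le\tau(\rho\sigma)\le\sigma_\emptyset-\rho_q+\rho_s\sigma_s+N_+(\rho)N_-(\sigma)\le\sigma_\emptyset-\rho_q .
\]
This proves weak duality and the bounds on $t_k$.

The concave function $\rho_s-N_+(\rho)$ is positive at $1+s/2$. So Slater's condition holds on the convex set
$\{\rho\in\cL_+:\rho_\emptyset=1\}$, and there is a Lagrange multiplier $\mu\ge0$. By homogeneity,
\[
\rho_q+\mu\rho_s-t_k\rho_\emptyset\le\mu N_+(\rho)\qquad\text{for all }\rho\in\cL_+ .
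\]
The sandwich form of the Hahn--Banach theorem gives $y\in\cL$ such that $\tau(y\rho)\le\mu N_+(\rho)$ on $\cL$,
and such that $\tau(y\rho)$ dominates the left side on $\cL_+$. The first property forces
$y_\emptyset=y_q=y_s=0$ and $N_-(y)\le\mu$. The second, with self-duality, shows that $\sigma=t_k-q-\mu s+y$ lies
in $\cL_+$. This proves (\ref{eq:dual}).

To make the constraints strict, add a small multiple of $2+s$ to $\rho$, or of $2-s$ to $\sigma$. Approximate the
result in $L^2$ by $P^*P$. Write $P=P_1+iP_2$ with $P_1,P_2$ real, and replace $P^*P$ by $P_1^*P_1+P_2^*P_2$. This
replaces each coefficient by its real part, so it does not increase $N_\pm$. Then normalize.
\end{proof}

\subsection{Evaluation of the constant}

Let $\zeta$ be standard semicircular and let $\theta=-2\cos\omega$ with $\omega\in(0,\pi)$. Expand in the
orthonormal Chebyshev polynomials $U_0=1$, $U_1=\zeta$, $U_2=\zeta^2-1,\dots$:
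\[
(\zeta-\theta)_+=a_0+a_1\zeta+\sum_{j\ge2}a_jU_j(\zeta),\qquad
(\theta-\zeta)_+=b_0-b_1\zeta+\sum_{j\ge2}a_jU_j(\zeta).
\]
The two functions differ by $\zeta-\theta$, so $a_0=b_0-\theta$ and $a_1=1-b_1$. Their product is zero, so
$\Delta\equiv\sum_{j\ge2}a_j^2=a_1b_1-a_0b_0$. Integration against the semicircle law gives
\begin{gather*}
b_0=\frac4\pi\Big[\frac{\sin^3\omega}3-\cos\omega\Big(\frac\omega2-\frac{\sin2\omega}4\Big)\Big],\qquad
a_2=\frac{4\sin^5\omega}{5\pi},\\
b_1=\frac1\pi\Big[\omega-\frac23\sin2\omega+\frac1{12}\sin4\omega\Big].
\end{gather*}
The function $b_1$ increases from $0$ to $1$ on $(0,\pi)$.

\begin{propo}\label{prop:value}
If $k\ge5$, then $t_k=\sqrt{\gamma b_0/a_0}$, evaluated at the root $\omega$ of $b_1=1/\binom kr$.
If $k=3$, then $0.96<t_3<1.03$, and hence $0.400<\beta_3<0.415$.
\end{propo}

\begin{proof}
Take $\zeta=\sqrt{1-u}\,q+\sqrt u\,s$ with $u\in[0,1)$, and
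\[
\rho=\frac{(\zeta-\theta)_+}{a_0},\qquad\sigma=\frac{(\theta-\zeta)_+}{b_1\sqrt{1-u}} .
\]
Their objective values are $a_1\sqrt{1-u}/a_0$ and $b_0/(b_1\sqrt{1-u})$. The expansion of $U_j(\zeta)$ involves
only words of length $j$.

Let $k\ge5$. Then $\rho$ is feasible if $a_1^2u\ge\gamma\Delta$, and $\sigma$ is feasible if
$b_1^2u\ge\Delta/\gamma$. At the stated root $a_1=\gamma b_1$, so both hold with $u=\Delta/(a_1b_1)$. Then
$1-u=a_0b_0/(a_1b_1)$, and both objective values equal $\sqrt{\gamma b_0/a_0}$.

Let $k=3$. The coefficient of $qq$ in $U_2(\zeta)$ is $1-u$, so the two conditions become
\[
a_1^2u\ge2\Delta-\tfrac32a_2^2(1-u)^2,\qquad b_1^2u\ge\tfrac12\Delta+\tfrac32a_2^2(1-u)^2 .
\]
Take $\theta=-1/4$. To five decimals, $b_0=0.30935$, $b_1=0.39472$, $a_2=0.24482$ and $\Delta=0.06588$.
At $u=0.21$ the two sides of the first condition are $0.0769$ and $0.0757$, and the objective exceeds $0.961$.
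At $u=0.42$ the two sides of the second are $0.0654$ and $0.0632$, and the objective is below $1.0295$.
\end{proof}

For example, $t_5\approx0.691$. If the box were ignored, the closed form would give about $0.876$ for $k=3$, which
is below the true value.

\subsection{Correctness of the prediction}

The next result turns feasible points of the limiting problems into matrices. It is proved in Appendix
\ref{app:correct}.

\begin{thm}\label{thm:correct}
Let $p$ be a real sum of squares with $|p_s|>N_\pm(p)$. There are kernels $Y=Y_n$, consistent for the sign $+$ and
null for the sign $-$, such that under (\ref{eq:assume})
\[
p_\emptyset\,\Id+p_qM_Q+M_Y\succeq-o_P(1).
\]
\end{thm}

\section{Characterization of the relaxation}

\begin{thm}[Value of the relaxation]\label{thm:main}
Let $k\ge3$ be odd and assume (\ref{eq:assume}). Then, in probability,
\[
\lim_{n\to\infty}\frac{\sqrt{k!}}{n^{3k/4}}\,\SoS_{\rm cube}(f)=
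\lim_{n\to\infty}\frac{\sqrt{k!}}{n^{3k/4}}\,\SoS_{\rm sph}(f)=\beta_k .
\]
Moreover, uniformly over all pseudo-expectations of degree $k+1$,
\begin{equation}\label{eq:homog}
\sqrt{k!}\;|\pE f|\le(\beta_k+o_P(1))\,n^{k/4}\Big(\pE\|x\|^{k-1}\;\pE\|x\|^{k+1}\Big)^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:correct} to the polynomials given by Lemma \ref{lem:dual}. It shows that the hypotheses of
both parts of Lemma \ref{lem:relation} hold with values of $t$ arbitrarily close to $t_k$. Part (a) gives the lower
bound on the cube. Part (b) gives (\ref{eq:homog}), and hence the upper bound on the sphere.
\end{proof}

For comparison, Lemma \ref{lem:product} gives $\|U_j(M_Q)-M_{Q\circ\cdots\circ Q}\|=o_P(1)$ for $j\ge1$, and the
second matrix has zero diagonal. So the spectrum of $M_Q$ tends to the semicircle law, and a certificate with $Y=0$
requires $t\ge2$.

We turn to constraint satisfaction. Let $\Pi:\{\pm1\}^k\to\{0,1\}$ be a predicate with Fourier coefficients
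$\widehat\Pi$. Select each $k$-set $\{i_1<\dots<i_k\}$ independently with probability $m/\binom nk$. For each selected
set draw independent uniform signs $b_1,\dots,b_k$ and impose $\Pi(b_1x_{i_1},\dots,b_kx_{i_k})=1$. Let ${\rm val}(x)$
be the fraction of satisfied constraints, written as a multilinear polynomial.

\begin{coro}[Random constraint satisfaction]
If $n^{k/2}e^{2(\log\log n)^3}\le m\le\binom nk$, then
\[
\SoS_{\rm cube}({\rm val})=\widehat\Pi(\emptyset)+\big(|\widehat\Pi([k])|\,\beta_k+o_P(1)\big)\frac{n^{k/4}}{\sqrt m}.
\]
Here $|\widehat\Pi([k])|$ equals $1/2$ for $k$-XOR and $2^{-k}$ for $k$-SAT.
\end{coro}

\begin{proof}
The number of constraints is $(1+o_P(1))m$. Consider the number of satisfied constraints. Its part of degree $k$ is
$\widehat\Pi([k])\,(m/\binom nk)^{1/2}f$, with $f$ satisfying (\ref{eq:assume}). Theorem \ref{thm:main} applies to
both $f$ and $-f$.

For $1\le j<k$, write the part of degree $j$ as $\<x^{[\lfloor j/2\rfloor]},\Gamma x^{[\lceil j/2\rceil]}\>$, assigning
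each monomial to one entry of $\Gamma$. The matrix $\Gamma$ is a sum of independent, centered, bounded matrices, one for
each $k$-set. Its entries are uncorrelated and have variance $O(mn^{-j})$. The matrix Bernstein inequality
\cite[Theorem 6.1.1]{Tropp} gives $\|\Gamma\|^2=O_P(mn^{-\lfloor j/2\rfloor}\log n)$. So any pseudo-expectation on the
cube gives this part an absolute value of at most
\[
n^{j/2}\|\Gamma\|=O_P\big(\sqrt{mn^{r-1}\log n}\big)=o_P\big(n^{k/4}\sqrt m\big).\qedhere
\]
\end{proof}

In tensor PCA one observes ${\bf A}=\beta n^{k/4}x_*^{\otimes k}+{\bf Z}$. Here $x_*$ is a unit vector and the $n^k$
entries of ${\bf Z}$ are independent standard normals.

\begin{coro}[All-or-nothing transition for tensor PCA]
Fix $\beta\ge0$. Let $\pE$ be any maximizer of $\pE\<{\bf A},x^{\otimes k}\>$ among pseudo-expectations of degree $k+1$
on the unit sphere. The maximum is $(\max\{\beta,\beta_k\}+o_P(1))n^{k/4}$. In probability,
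\[
\pE\<x_*,x\>^2\longrightarrow\begin{cases}0&\text{if }\beta<\beta_k,\\1&\text{if }\beta>\beta_k.\end{cases}
\]
\end{coro}

\begin{proof}
By rotation invariance take $x_*=e_n$, and write $x=(y,x_n)$. Then
$\<{\bf Z},x^{\otimes k}\>=\sqrt{k!}\,f(y)+g(x)$. Here $f$ has standard Gaussian coefficients, and $g$ collects the
multi-indices that have a repeated entry or an entry equal to $n$.

Partition these multi-indices into boundedly many classes, each satisfying one fixed relation $i_j=i_{j'}$ or $i_j=n$.
Flatten each class into a matrix whose columns are indexed by $r$ positions, including those in the relation. This
matrix has at most $n^{r-1}$ nonzero rows and columns, and its nonzero entries are independent standard normals. So its
norm is $O_P(n^{(r-1)/2})$. It follows that $|\pE g|=o_P(n^{k/4})$, uniformly in $\pE$.

Put $\chi=\pE x_n^2\in[0,1]$. Modulo $\|y\|^2+x_n^2=1$, both $\|y\|^2-\|y\|^{2j}$ and $x_n^2-x_n^{2j}$ are sums of squares
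of degree at most $2j$. Also $2\pE x_n^k\le\pE x_n^{k-1}+\pE x_n^{k+1}$. So (\ref{eq:homog}) gives
\[
n^{-k/4}\,\pE\<{\bf A},x^{\otimes k}\>\le\beta\chi+\beta_k(1-\chi)+o_P(1).
\]
The point $x_*$ achieves $\beta-o_P(1)$. Theorem \ref{thm:main}, applied to $y$ with $x_n=0$, achieves
$\beta_k-o_P(1)$. Both claims follow.
\end{proof}

\section{Discussion}

Three questions are not settled here.
\begin{enumerate}
\item We have no closed form for $t_3$. It is characterized exactly by (\ref{eq:primal}) and (\ref{eq:dual}), and better
test elements would narrow the interval in Proposition \ref{prop:value}.
\item Our density condition exceeds $n^{k/2}$ by a factor $n^{o(1)}$. When $m$ is a constant multiple of $n^{k/2}$, the
rows of $M_Q$ have boundedly many nonzero entries on average, and the semicircular description does not apply.
\item Above degree $k+1$, webs with several sizes of minimum cut interact. We do not know whether the limit is still
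described by a convex problem of comparable simplicity.
\end{enumerate}

\appendix

\section{Properties of webs (Lemma \ref{lem:webs})}\label{app:webs}

(a) For a dumbbell, $\cut(\{a\})=3r-1-2|I\cap a|$. This equals $r-1$ if $I\subseteq a$, and is at least $r+1$ otherwise.
The same holds for $a'$. For any web,
$\cut(C)\ge\max\{|\partial C|,|\partial(H\setminus C)|\}-r$. If $|H|>2$, one of $C$ and $H\setminus C$ has at least two
members, so $\cut(C)\ge r$.

\medskip\noindent
(b) Consider the concatenation of balanced webs $(H_1,I,I')$ and $(H_2,I',J)$. To see that it is a web, it suffices to
check that $|\partial(C_1\cup C_2)|\ge2r$ for nonempty $C_i\subseteq H_i$. This boundary contains the disjoint sets
$\partial C_1\setminus I'$ and $\partial C_2\setminus I'$. If $|C_i|\ge2$, then $|\partial C_i\setminus I'|\ge2r-r=r$. If
$C_i=\{a\}$, balance gives $|I'\sd a|\ge r$. Then $I'\not\subseteq a$, and again $|a\setminus I'|\ge r$. So the
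concatenation is a web, and it is balanced by (a).

Conversely, let $C\neq\emptyset,H$ be tight in a balanced web, and put $I_C=I\sd\partial C$. The set
$\partial C=I\sd I_C$ has even cardinality, between $k$ and $2r$. So it has cardinality $2r$, and the same holds for
$\partial(H\setminus C)$. Thus
\begin{equation}\label{eq:split}
\partial C=I\sqcup I_C,\qquad\partial(H\setminus C)=I_C\sqcup J,\qquad V(C)\cap V(H\setminus C)=I_C .
\end{equation}
Hence $H$ is the concatenation of the webs $(C,I,I_C)$ and $(H\setminus C,I_C,J)$. Their cut functions are
$C'\mapsto\cut(C')$ and $C'\mapsto\cut(C\cup C')$, so both are balanced. Induction gives a factorization into primes.

Next we show that any two tight sets $C,C'$ are nested. Attach the dangling edges in $I$ to one new node and those in $J$
to another. Then $\cut$ is a cut function of this graph, so
\[
\cut(C)+\cut(C')=\cut(C\cap C')+\cut(C\cup C')+2\,|V(C\setminus C')\cap V(C'\setminus C)| .
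\]
By balance the last term vanishes. Therefore
\[
|\partial(C\setminus C')|+|\partial(C'\setminus C)|=|I_C\sd I_{C'}|\le2r ,
\]
and (\ref{eq:boundary}) shows that one of the two differences is empty.

In any factorization into primes, the initial unions are tight. Any other tight set would lie strictly between two
consecutive initial unions, and this contradicts primality. So the tight sets determine the factorization.

\medskip\noindent
(c) Let $C$ and $C'$ be nontrivial tight sets for orientations $(I,J)$ and $(I',J')$ in different channels. The four sets
$I\cap I'$, $I\cap J'$, $J\cap I'$, $J\cap J'$ are nonempty. By (\ref{eq:split}), $C$ and $C'$ therefore divide $H$ into
four nonempty cells. Each of the $2r$ dangling variables lies in the boundary of one cell. At most $2r$ variables join
different cells, and each of these lies in the boundary of two. By (\ref{eq:boundary}), $4k\le6r$. This forces $k=3$ and
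equality, so each cell is a single member.

Thus $H$ is a concatenation of two prime dumbbells. For $k=3$, each node of a prime dumbbell has one dangling edge on each
side, so such a concatenation is a box. A box is composite in the two channels that pair adjacent nodes, and prime in the
third. \qed

\section{Proof of correctness of the prediction (Theorem \ref{thm:correct})}\label{app:correct}

In this appendix all diagrams that enter a matrix have $O(\log\log n)$ members and variables. The symbol $\Lambda$ denotes
a quantity of size $\exp\{O((\log\log n)^2)\}$, which may change from line to line. Implied constants depend only on $k$
and $p$. We take $n$ so large that $\eta\ge n^{-1/4}$. A random matrix $M$ is \emph{negligible} if
$\E\|M\|\le\Lambda\eta$. Note that $\Lambda\sqrt\eta\to0$.

There are at most $\Lambda$ isomorphism classes of such diagrams, and each has at most $\Lambda$ automorphisms. In
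particular $\|F\|\le1$ implies $|F|\le\Lambda$ on them.

\subsection{A rough norm bound}

A \emph{pattern} consists of a set $V$ of $\kappa$ variables, two $r$-sets $I,J\subseteq V$ that may intersect, and a
family $\cE$ of $k$-subsets of $V$. Each $e\in\cE$ carries a function $y_e$ with
\begin{equation}\label{eq:ye}
\E y_e(\xi)=0,\qquad\E y_e(\xi)^2\le n^{-k/2},\qquad|y_e(\xi)|\le\eta .
\end{equation}
Both $X_a$ and $X'_a\equiv(X_a^2-n^{-k/2})/\eta$ satisfy (\ref{eq:ye}). The matrix of the pattern has entries
\[
M[I_0,J_0]=\sum_\varphi\prod_{e\in\cE}y_e(\xi_{\varphi(e)}),
\]
summed over injections $\varphi:V\to[n]$ with $\varphi(I)=I_0$ and $\varphi(J)=J_0$. For $A\subseteq\cE$ put
\[
\vartheta_I(A)\equiv|V\setminus(I\cup V(A))|-\tfrac k2|\cE\setminus A| ,
\]
and define $\vartheta_J$ in the same way.

\begin{lemma}\label{lem:norm}
$\displaystyle\E\|M\|\le\Lambda\max_{A\cup B=\cE}\eta^{|A\cap B|}\,n^{(\vartheta_I(A)+\vartheta_J(B))/2}$.
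\end{lemma}

\begin{proof}
Call the maximum $\Theta$, and let $\ell=\lceil\log n\rceil$. Expand $\E\,{\rm tr}(MM^\sT)^\ell$ as a sum over injections
$\varphi_1,\dots,\varphi_{2\ell}$. Consecutive injections agree alternately on the image of $J$ and on the image of $I$.
Group the terms by which labels $\varphi_j(x)$ coincide. There are at most $(2\ell\kappa)^{2\ell\kappa}$ groups, and a
group with $L$ distinct labels has at most $n^L$ terms.

Fix a group. Let $A_j$ be the set of $e\in\cE$ for which $\varphi_j(e)$ is also the image of a member of $\cE$ at an
earlier step. Define $B_j$ in the same way with later steps. The expectation vanishes unless $A_j\cup B_j=\cE$ for all $j$.
By (\ref{eq:ye}), a $k$-set that occurs $h\ge2$ times contributes at most $n^{-k/2}\eta^{h-2}$ in absolute value. Charge
$n^{-k/4}$ to its first and to its last occurrence, and $\eta$ to each of the others. Step $j$ is then charged
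\[
\eta^{|A_j\cap B_j|}\,n^{-\frac k4(|\cE\setminus A_j|+|\cE\setminus B_j|)}.
\]

Similarly, $2L$ is the number of first occurrences of labels plus the number of last occurrences. At an odd step $j>1$
there are at most $|V\setminus(I\cup V(A_j))|$ first occurrences and at most $|V\setminus(J\cup V(B_j))|$ last
occurrences. At an even step $j<2\ell$ the same holds with $I$ and $J$ exchanged. Steps $1$ and $2\ell$ each add at most
$r$ to these bounds. So the group contributes at most $n^r\Theta^{2\ell}$. Hence
$\E\|M\|\le n^{r/2\ell}(2\ell\kappa)^\kappa\,\Theta\le\Lambda\Theta$.
\end{proof}

For an oriented web we have $2|I\cup V(A)|=r+k|A|+|I\sd\partial A|$. Writing $\vartheta^H$ for the functions attached to
$V=V(H)$ and $\cE=H$, we obtain
\begin{equation}\label{eq:thetaweb}
\vartheta^H_I(A)=\tfrac12\big(r-\cut(A)\big),\qquad\vartheta^H_J(B)=\tfrac12\big(r-\cut(H\setminus B)\big).
\end{equation}
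In particular $\E\|M_F\|\le\Lambda$ if $F$ is supported on balanced webs and $\|F\|\le1$.

\begin{lemma}\label{lem:TT}
The matrix $T^\sT T-M_K$ is negligible.
\end{lemma}

\begin{proof}
The entries with $I\cap J=\emptyset$ vanish. The entries with $|I\cap J|=j\in[1,r-1]$ form a multiple, at most one, of
a pattern with $\cE=\{a,a'\}$, where $a=U\cup I$ and $a'=U\cup J$. The values of $\vartheta_I$ at $\emptyset$, $\{a\}$,
$\{a'\}$, $\cE$ are $-j$, $\frac12-j$, $-\frac k2$, $0$. The same holds for $\vartheta_J$ with $a,a'$ exchanged. So each
pair $(A,B)$ gives at most $n^{-1/4}$, except $A=B=\cE$, which gives $\eta^2$.

On the diagonal write $X_a^2=n^{-k/2}+\eta X'_a$. The constant part contributes at most $n^{-1/2}$. The rest is at most
$\eta$ times a pattern with one member, for which $\vartheta_I=\vartheta_J\le0$.
\end{proof}

\subsection{The product rule}

\begin{lemma}\label{lem:product}
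Let $F,F'$ be symmetric kernels supported on primes. Let $G'$ be $\one$ or a kernel supported on balanced webs. Suppose
that all three have norm at most one.
\begin{enumerate}
\item[(a)] With $G=F'\circ G'$, the matrix $M_FM_G-M_{F\circ G}-\<F,F'\>M_{G'}$ is negligible.
\item[(b)] Let $F=F_d$, and let $Z_a$ be the sum of the terms of $M_F$ whose web contains $a$. Then
$\sum_aZ_a^2-d\|F\|^2\Id$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
The product in (a) is a sum over pairs of a prime web $(H,I,I')$ and a balanced web $(H',I',J)$, which may overlap in any
way. Put $C=H\cap H'$, and expand $X_a^2=n^{-k/2}+\eta X_a'$ for $a\in C$. Let $C_0$ be the set of members that take the
first term, and $C_1=C\setminus C_0$. Each isomorphism class of these data contributes a pattern with
\[
V=V(H)\cup V(H'),\qquad\cE=(H\sd H')\cup C_1 ,
\]
and with a coefficient of absolute value at most $\Lambda n^{-k|C_0|/2}\eta^{|C_1|}$. We determine which classes can fail
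to be negligible.

\emph{Comparison with the two factors.} Given $A\cup B=\cE$, put
\[
A_1=A\cap H,\quad B_1=(B\cap H)\cup C,\qquad A_2=(A\cap H')\cup C,\quad B_2=B\cap H'.
\]
Then $A_1\cup B_1=H$ and $A_2\cup B_2=H'$. Checking each member separately gives
\begin{gather*}
|A_1\cap B_1|+|A_2\cap B_2|=|A\cap B|+|C_1|,\\
|H\setminus A_1|+|H'\setminus A_2|=|\cE\setminus A|+|C_0|,\qquad
|H\setminus B_1|+|H'\setminus B_2|=|\cE\setminus B|+|C_0| .
\end{gather*}
Since $I'\cup V(C)\subseteq V(H)\cap V(H')$, we also have
\begin{align}
V\setminus(I\cup V(A))&\subseteq\big[V(H)\setminus(I\cup V(A_1))\big]\cup\big[V(H')\setminus(I'\cup V(A_2))\big],
\label{eq:incA}\\
V\setminus(J\cup V(B))&\subseteq\big[V(H)\setminus(I'\cup V(B_1))\big]\cup\big[V(H')\setminus(J\cup V(B_2))\big].
\label{eq:incB}
\end{align}
Let $\iota\ge0$ be the sum of the cardinalities of the four bracketed sets, minus those of the two sets on the left. The
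term of Lemma \ref{lem:norm} indexed by $(A,B)$, multiplied by $n^{-k|C_0|/2}\eta^{|C_1|}$, equals
\[
\eta^{|A_1\cap B_1|+|A_2\cap B_2|}\;
n^{\frac12\left(\vartheta^H_I(A_1)+\vartheta^H_{I'}(B_1)+\vartheta^{H'}_{I'}(A_2)+\vartheta^{H'}_J(B_2)-\iota\right)} .
\]
By (\ref{eq:thetaweb}), each $\vartheta$ here is a nonpositive multiple of $1/2$. So the class is negligible unless some
pair $(A,B)$ has all of the following properties:
\begin{itemize}
\item $A_1\cap B_1=A_2\cap B_2=\emptyset$, and hence $C_1=\emptyset$;
\item $A_1$ is tight in $H$, so $A_1\in\{\emptyset,H\}$, and $A_2$ is tight in $H'$;
\item (\ref{eq:incA}) and (\ref{eq:incB}) are equalities, and their right sides are disjoint unions.
\end{itemize}

\emph{The remaining classes.} Suppose $A_1=H$. Then $B_1=C=\emptyset$ and $B=B_2$. By equality in (\ref{eq:incB}), a
variable of $V(H)\setminus I'$ lies outside $J\cup V(B_2)$. If it belonged to $V(H')$, it would lie in both bracketed sets.
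So $V(H)\cap V(H')=I'$, and the pair is a concatenation. If $A_2=\emptyset$, the same argument with (\ref{eq:incA}) gives
the same conclusion.

Suppose now that $A_1=\emptyset$ and $A_2\ne\emptyset$. Put $I''=I'\sd\partial A_2$, an $r$-set, and
\[
D_1=H\setminus C\subseteq B,\qquad D_2=A_2\setminus C=A .
\]
Equality in (\ref{eq:incA}) gives $V(H)\cap V(D_2)\subseteq I$. By (\ref{eq:split}), the last bracket in (\ref{eq:incB}) is
$V(A_2)\setminus I''$; this is also true when $A_2=H'$. So equality there gives $V(A_2)\cap V(D_1)\subseteq I''$. Thus
$\partial D_1\cap\partial D_2\subseteq I\cap I''$. Also
$\partial D_1\sd\partial D_2=\partial H\sd\partial A_2=I\sd I''$. Therefore
\[
|\partial D_1|+|\partial D_2|\le|I\sd I''|+2|I\cap I''|=2r .
\]
By (\ref{eq:boundary}), $D_1$ or $D_2$ is empty. If $D_2=\emptyset$, then $A_2$ is a nonempty tight set of the prime web
$(H,I',I)$, so $A_2=H$. In either case $H\subseteq H'$. Since $I'\sd\partial H=I$, the set $H$ is tight in $H'$. Since it
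is prime, it is the first factor of $H'$. We call such a pair, with $C_0=H$, a \emph{contraction}.

\emph{The main terms.} The concatenations sum to $M_{F\circ G}$. In a contraction write $H'=H\cup H''$. Here $(H'',I,J)$ is
a balanced web, or $H''$ is empty and $J=I$. Given $H''$, the factor $H$ ranges over the primes that avoid the $k|H''|/2$
variables of $V(H'')\setminus I$. By (\ref{eq:count}), the coefficient of $G'(H'',I,J)X^{H''}$ is
\[
\sum_dn^{-kd/2}\big(n-r-k|H''|/2\big)_{kd/2}\<F_d,F'_d\>=\<F,F'\>+O(\Lambda/n).
\]
The error depends only on $|H''|$, so it contributes a negligible matrix. This proves (a).

The expansion of $\sum_aZ_a^2$ is that of $M_FM_F$, with each pair weighted by $|H\cap H'|\le d$. Concatenations get weight
$0$ and contractions get weight $d$. This proves (b).
\end{proof}

\subsection{A norm bound with only polynomial dependence on the size}

The factor $\Lambda$ is too large to control the truncation of $S^*$. We reduce it by decoupling a single factor, a device
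studied for scalar polynomials in \cite{OZ}.

\begin{lemma}\label{lem:tail}
In the setting of Lemma \ref{lem:product}(b),
$\E\|M_F\|\le O\big(\sqrt{d\log n}\big)\,\|F\|+\Lambda\sqrt\eta$.
\end{lemma}

\begin{proof}
Color each $k$-set red with probability $1/d$, independently. Let $M'$ be the sum of the terms of $M_F$ with exactly one
red member. The average of $M'$ over the coloring is $(1-1/d)^{d-1}M_F$. So $\E\|M_F\|\le e\,\E\|M'\|$.

Fix the coloring. Write $\xi_a=\delta_a|\xi_a|$ with independent uniform signs $\delta_a$, and let $\varepsilon_a$ be
further independent uniform signs. In $\varepsilon_a\delta_aZ_a$ the sign of $\xi_a$ has been replaced by $\varepsilon_a$.
Average $\sum_a\varepsilon_a\delta_aZ_a$ over the $\delta_a$ with $a$ red and the $\varepsilon_a$ with $a$ not red. What
remains is $M'$ with its red signs replaced by the $\varepsilon_a$, and this has the law of $M'$. By Jensen's inequality,
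$\E\|M'\|\le\E\|\sum_a\varepsilon_aZ_a\|$.

For fixed symmetric $N\times N$ matrices, the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tropp} states that
\[
\E_\varepsilon\Big\|\sum_a\varepsilon_aZ_a\Big\|\le\Big(2\log(2N)\,\Big\|\sum_aZ_a^2\Big\|\Big)^{1/2}.
\]
Apply it conditionally on $\xi$, and use Lemma \ref{lem:product}(b).
\end{proof}

\subsection{Positivity at reduced variance}

The fixed point $S^*$ may have variance less than one. The next lemma shows that this does no harm. It is an algebraic form
of the positivity of second quantization \cite{BKS}.

\begin{lemma}\label{lem:sos}
If $\sum_wp_wW_w$ is a real sum of squares, then so is $\sum_wp_wW^v_w$ for every $v\in[0,1]$.
\end{lemma}

\begin{proof}
By (\ref{eq:wick}), $W^v_w$ is a product of monic Chebyshev polynomials, one for each run of equal letters in $w$. The product
formula for Chebyshev polynomials gives
\[
(W^v_w)^*W^v_{w'}=\sum_{w=uw_1,\ w'=uw_2}v^{|u|_s}\,W^v_{\bar w_1w_2},
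\]
where the sum runs over common prefixes $u$.

It suffices to treat $p=P^*P$ with $P=\sum_wc_wW_w$. Put
\[
P_u=\sum_wc_{uw}W^v_w,\qquad\Omega_u=\sum_{w_1,w_2}c_{uw_1}c_{uw_2}W^v_{\bar w_1w_2}.
\]
The product formula at variance one identifies the coefficients $p_w$ and gives $\sum_wp_wW^v_w=\sum_u\Omega_u$. At variance
$v$ it gives $P_u^*P_u=\sum_{u'}v^{|u'|_s}\Omega_{uu'}$. Hence
\[
\sum_wp_wW^v_w=P_\emptyset^*P_\emptyset+(1-v)\sum_{u\text{ ends in }s}P_u^*P_u .
\]
Indeed, if $|u|_s=j$, the coefficient of $\Omega_u$ on the right is $v^j+(1-v)(1+v+\dots+v^{j-1})=1$.
\end{proof}

\subsection{Completion of the proof}

Take $z>1$ from Lemma \ref{lem:SE} and put $D=\lceil2\log\log n/\log z\rceil$. Define
\[
S=\sum_{d\le D}S^*_d,\qquad S'=\Phi(S),\qquad Y=G[S]+R_\pm G[S]=G[S]+p_sS' .
\]
These kernels are supported on sizes $O(\log\log n)$. By (\ref{eq:repair}), $Y$ is consistent or null, as required. We have
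\begin{equation}\label{eq:final}
p_\emptyset\,\Id+p_qM_Q+M_Y=\sum_wp_wM_{w[S]}+p_sM_{S'-S}.
\end{equation}

Put $v=\|S\|^2\le1$, and recall that $\|Q\|=1$ and $\<Q,S\>=0$. By Lemma \ref{lem:product}(a), the matrices $M_{w[S]}$
satisfy the recursion (\ref{eq:wick}) up to negligible errors. The matrices $M_Q$ and $M_S$ have norm $O_P(\Lambda)$, and the
words have bounded length. So induction on $|w|$ gives
\[
\Big\|\sum_wp_wM_{w[S]}-\sum_wp_wW^v_w(M_Q,M_S)\Big\|=O_P(\Lambda\eta)=o_P(1).
\]
The second sum is positive semidefinite, by Lemma \ref{lem:sos} and the symmetry of $M_Q$ and $M_S$.

It remains to bound the last term of (\ref{eq:final}). For $d\le D$ we have $S'_d=\Phi(S^*)_d=S_d$. Lemma \ref{lem:SE} gives
$\|S'\|_z\le1$, so $\|S'_d\|\le z^{-d/2}$. By Lemma \ref{lem:tail},
\[
\E\|M_{S'-S}\|\le O\big(\sqrt{\log n}\big)\sum_{d>D}\sqrt d\,z^{-d/2}+\Lambda\sqrt\eta
=O\Big(\sqrt{D/\log n}\Big)+o(1)=o(1).
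\]
This proves Theorem \ref{thm:correct}. \qed

\end{document}
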